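\documentclass[11pt,twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\DeclareMathOperator\id{id}
\DeclareMathOperator\tr{tr}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\nm[1]{\lVert #1\rVert}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\OO{\mathbb{O}}
\newcommand\PP{\mathbb{P}}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\ep{\varepsilon}
\newcommand\lm{\lambda}
\newcommand\gap{\vspace{1.5em}\noindent}

\begin{document}

\title{Third-power associative absolute-valued algebras\\ are finite-dimensional}
\author{Claude}
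\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An absolute-valued algebra is a real nonassociative algebra with a multiplicative norm.
  El-Mallah showed in 1987 that exactly eight finite-dimensional absolute-valued algebras
  satisfy $x^2x=xx^2$, which left the question whether there are infinite-dimensional ones.
  We prove that there are none, with no assumption on the norm or on the idempotents.
  The main step is that no segment of the unit sphere contains an idempotent.
  This determines the subalgebra generated by an idempotent and any element commuting with it,
  and a deformation argument shows that these subalgebras fill an open set.
  The bound of $8$ on the dimension persists when both hypotheses hold only approximately.
\end{abstract}

The real numbers $\RR$, the complex numbers $\CC$, the quaternions $\HH$ and the octonions $\OO$
all carry a norm with
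\[
  \nm{xy}=\nm x\,\nm y .
\]
A nonzero real algebra with such a norm is called {\em absolute-valued}.
Albert \cite{albert} proved that a finite-dimensional absolute-valued algebra
has dimension $1$, $2$, $4$ or $8$.
Urbanik and Wright \cite{uw} proved that the four classical algebras
are the only ones with an identity element, in any dimension.
They also found infinite-dimensional examples.
Indeed any injection $\phi\colon\mathbb N^2\to\mathbb N$ makes $\ell^p$, for $1\leq p<\infty$,
into an absolute-valued algebra under $e_ie_j=e_{\phi(i,j)}$.
So the norm need not come from an inner product,
and need not be smooth or strictly convex.

Much of the later theory, surveyed in \cite{survey,book},
asks which weak forms of associativity exclude these examples.
Commutativity does \cite{uw}.
El-Mallah and Micali showed that power-associativity \cite{em80}
and the flexible law $(xy)x=x(yx)$ \cite{em81} do as well.
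All of these imply {\em third-power associativity},
\begin{equation}
  \label{eq-third}
  x^2x=xx^2 ,
\end{equation}
which says only that the cube of an element is well-defined.

El-Mallah took up this identity in \cite{e83}, and in \cite{e87}
he showed that its finite-dimensional absolute-valued solutions
are the eight algebras of Table \ref{tbl-list}.
There $\CC^*,\HH^*,\OO^*$ are the normed spaces $\CC,\HH,\OO$ with the product $\bar x\bar y$.
The algebra $\PP$ of {\em pseudo-octonions} \cite{okubo}
consists of the traceless Hermitian $3\times3$ complex matrices,
with $\nm x^2=\frac16\tr(x^2)$ and with the product shown, where $\mu=\frac12+\frac{\sqrt3}{6}i$.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|}
  \hline
  Algebra & dim. & Product & Identity element \\
  \hline\hline
  $\RR,\ \CC,\ \HH,\ \OO$ & $1,2,4,8$ & $xy$ & yes \\
  \hline
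  $\CC^*,\ \HH^*,\ \OO^*$ & $2,4,8$ & $\bar x\bar y$ & no \\
  \hline
  $\PP$ & $8$ & $\mu xy+\bar\mu yx-\frac13\tr(xy)I$ & no \\
  \hline
\end{tabular}
\caption{The third-power associative absolute-valued algebras}
\label{tbl-list}
\end{center}
\end{table}

To our knowledge, whether \eqref{eq-third} alone forces finite dimension has been open since then.
It is known under additional hypotheses.
Kaidi, Ram\'irez and Rodr\'iguez Palacios \cite{krr} proved that an absolute-valued algebra
is finite-dimensional as soon as its $1$-generated subalgebras are.
The work closest to ours is that of Cuenca Mira \cite{cuenca},
who deduced finite dimension from \eqref{eq-third}
when some nonzero idempotent commutes with all the others.
We remove the additional hypotheses.

\begin{theorem}
  \label{thm-main}
  Every absolute-valued algebra satisfying $x^2x=xx^2$ has dimension at most $8$,
  and hence is isomorphic to one of
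  $\RR$, $\CC$, $\CC^*$, $\HH$, $\HH^*$, $\OO$, $\OO^*$, $\PP$.
\end{theorem}

In particular, for absolute-valued algebras \eqref{eq-third} is equivalent to the flexible law.
Since Theorem \ref{thm-main} places no restriction on the normed space,
it can be applied to ultraproducts, and this gives a stable version.

\begin{theorem}[Corollary to Theorem \ref{thm-main}]
  \label{thm-stable}
  There is a constant $\eta>0$ with the following property.
  If a real algebra $A$ has a norm such that, for all $x,y\in A$,
  \[
    (1-\eta)\nm x\,\nm y\leq\nm{xy}\leq(1+\eta)\nm x\,\nm y
    \quad\text{ and }\quad
    \nm{x^2x-xx^2}\leq\eta\nm x^3,
  \]
  then $\dim A\leq8$.
\end{theorem}

\gap
The paper is arranged as follows.

Section \ref{sec-prep} fixes notation and states the three results that our proof quotes.
It also recalls that commuting elements span a Euclidean space,
so that the inner product $\theta(x)$ of $x$ with $x^2$ is defined
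although the algebra has no inner product.

In Section \ref{sec-idem} we deal with the main obstacle.
If $u,v$ commute and are orthonormal, then $\nm{u^2-v^2}=2$.
For a strictly convex norm this gives the relation $u^2=-v^2$,
but in general it only gives a segment in the unit sphere.
We show that the sphere is strictly convex at every idempotent.
It follows that an idempotent and any independent element commuting with it
span a copy of $\CC$ or $\CC^*$.

In Section \ref{sec-planes} we see that every nonzero solution of $\theta(y)=0$
generates such a plane.
By solving the equation $x=y+sy^2$ in the completed algebra, and varying the parameter $s$,
we show that the planes of one type cover an open set.
Therefore the one-variable identities of $\CC$, or those of $\CC^*$, hold in the whole algebra.

At this point one could appeal to \cite{krr}.
To keep the proof elementary, Sections \ref{sec-C} and \ref{sec-Cstar}
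instead treat the two cases directly, through the eigenspaces of an idempotent.
Section \ref{sec-final} assembles the proofs of the theorems.

\section{Absolute-valued theory}
\label{sec-prep}

An {\em algebra} is a real vector space with a bilinear product,
which is not assumed to be commutative or associative.
We write $\la x,y\ra$ for a linear span, and
\[
  [x,y]=xy-yx,\qquad x\circ y=xy+yx .
\]
An {\em idempotent} is a nonzero element $e$ with $e^2=e$.

\begin{definition}
  An {\em absolute-valued algebra} is a nonzero algebra with a norm
  such that $\nm{xy}=\nm x\,\nm y$ for all $x,y$.
\end{definition}

Such an algebra has no zero divisors, and its idempotents have norm $1$.
Its product extends by continuity to the completion,
which is again absolute-valued and satisfies the same identities.
We quote the following results.

\begin{theorem}[Schoenberg \cite{schoenberg}]
  \label{thm-schoenberg}
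  If $\nm{x+y}^2+\nm{x-y}^2\geq4$ for all unit vectors $x,y$ of a real normed space,
  then the norm comes from an inner product.
  \qed
\end{theorem}

\begin{theorem}[Urbanik and Wright \cite{uw}]
  \label{thm-uw}
  An absolute-valued algebra with an identity element is isomorphic to $\RR$, $\CC$, $\HH$ or $\OO$.
  \qed
\end{theorem}

\begin{theorem}[El-Mallah \cite{e87}]
  \label{thm-elmallah}
  A finite-dimensional absolute-valued algebra satisfying \eqref{eq-third}
  is flexible, and is isomorphic to an algebra in Table \ref{tbl-list}.
  \qed
\end{theorem}

The last of these is used only to pass from the bound on the dimension to the list.
The next lemma is also from \cite{uw}.

\begin{lemma}
  \label{lem-euclid}
  If $W$ is a subspace of an absolute-valued algebra and $[W,W]=0$,
  then the norm of $W$ comes from an inner product.
\end{lemma}
\begin{proof}
  For unit vectors $x,y\in W$,
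  \[
    4=\nm{4xy}=\nm{(x+y)^2-(x-y)^2}\leq\nm{x+y}^2+\nm{x-y}^2,
  \]
  so Theorem \ref{thm-schoenberg} applies.
\end{proof}

Thus two commuting elements $x,y$ have an inner product
$(x,y)=\frac14(\nm{x+y}^2-\nm{x-y}^2)$ in $\la x,y\ra$.
If they are orthonormal then, as in the proof of the commutative theorem of \cite{uw},
\begin{equation}
  \label{eq-two}
  \nm{x^2-y^2}=\nm{(x+y)(x-y)}=\sqrt2\cdot\sqrt2=2 .
\end{equation}

\gap
From here to the end of Section \ref{sec-Cstar},
$A$ is an absolute-valued algebra satisfying \eqref{eq-third},
and $x^3$ denotes $x^2x=xx^2$.
The coefficient of $t$ in $[x+ty,(x+ty)^2]=0$ gives
\begin{equation}
  \label{eq-lin}
  [x,x\circ y]+[y,x^2]=0\quad\text{ for all }x,y\in A .
\end{equation}

By Lemma \ref{lem-euclid}, the space $P_x=\la x,x^2\ra$ is Euclidean for every $x\in A$.
Set
\[
  \theta(x)=(x,x^2)=\tfrac14\bigl(\nm{x+x^2}^2-\nm{x-x^2}^2\bigr).
\]
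The function $\theta\colon A\to\RR$ is continuous,
and $\theta(\lm x)=\lm^3\theta(x)$ for $\lm\in\RR$.

\begin{lemma}
  \label{lem-norming}
  Let $x\in A$ be a unit vector, and let $f$ be a linear functional on $A$ of norm $1$ with $f(x^2)=1$.
  Then
  \[
    \nm{x^2-x}^2=2-2f(x).
  \]
\end{lemma}
\begin{proof}
  On the Euclidean space $P_x$ we have $f=(\,\cdot\,,w)$ for some $w\in P_x$ with $\nm w\leq1$.
  Since $\nm{x^2}=1$ and $(x^2,w)=1$, we get $w=x^2$.
  So $f(x)=(x,x^2)$, and the claim follows on expanding $\nm{x^2-x}^2$ in $P_x$.
\end{proof}

By a {\em polynomial map} from $A$ to a vector space we mean
a finite sum of maps $x\mapsto M(x,\dotsc,x)$ with $M$ multilinear.

\begin{lemma}
  \label{lem-poly}
  A polynomial map which vanishes on a nonempty open subset of $A$ vanishes on $A$.
\end{lemma}
\begin{proof}
  Let $p$ be the map and $x_0$ a point of the open set.
  For any $x\in A$, the expression $p(x_0+t(x-x_0))$ is a polynomial in $t$
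  which vanishes for all small $t$.
  Hence it vanishes at $t=1$.
\end{proof}

\section{The idempotents}
\label{sec-idem}

The following lemma takes the place of strict convexity.
Along a segment of the unit sphere starting at an idempotent,
$\nm{x^2-x}^2$ turns out to be an affine function with a double zero.

\begin{lemma}
  \label{lem-rigid}
  Suppose that $e\in A$ is an idempotent,
  and that $y\in A$ satisfies $\nm y=1$ and $\nm{e+y}=2$.
  Then $y=e$.
\end{lemma}
\begin{proof}
  We have $\nm{(e+y)^2}=4$.
  By the Hahn--Banach theorem there is a linear functional $f$ of norm $1$
  with $f((e+y)^2)=4$.
  As $(e+y)^2=e+ey+ye+y^2$ is a sum of four unit vectors,
  \begin{equation}
    \label{eq-four}
    f(e)=f(ey)=f(ye)=f(y^2)=1 .
  \end{equation}
  Put $d=y-e$ and, for $0\leq t\leq1$,
  \[
    x_t=e+td=(1-t)e+ty .
  \]
  Then $\nm{x_t}\leq1$, and \eqref{eq-four} gives $f(x_t^2)=(1-t)^2+2t(1-t)+t^2=1$.
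  Hence $1\leq\nm{x_t^2}=\nm{x_t}^2\leq1$, so $x_t$ is a unit vector.
  Lemma \ref{lem-norming} therefore applies to every $x_t$, with the same functional $f$.
  Since
  \[
    x_t^2-x_t=t\,(e\circ d-d+td^2)\quad\text{ and }\quad f(x_t)=1+tf(d),
  \]
  it yields, after dividing by $t$,
  \begin{equation}
    \label{eq-double}
    t\,\nm{e\circ d-d+td^2}^2=-2f(d)\quad\text{ for }0<t\leq1 .
  \end{equation}
  Letting $t\to0$ shows that $f(d)=0$.
  Now \eqref{eq-double} says that $e\circ d-d+td^2=0$ for all $0<t\leq1$.
  So $d^2=0$, and thus $d=0$.
\end{proof}

For $\ep=\pm1$, let $\CC_\ep$ be the algebra with orthonormal basis $e,u$
and the multiplication of Table \ref{tbl-plane}.
Taking $e=1$ and $u=i$ identifies $\CC_{1}$ with $\CC$, and $\CC_{-1}$ with $\CC^*$.
A {\em plane of type $\ep$} in $A$ is a subalgebra isometrically isomorphic to $\CC_\ep$.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
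\begin{tabular}{|c||c|c|}
  \hline
  $\CC_\ep$ & $e$ & $u$ \\
  \hline\hline
  $e$ & $e$ & $\ep u$ \\
  \hline
  $u$ & $\ep u$ & $-e$ \\
  \hline
\end{tabular}
\caption{The plane of type $\ep$}
\label{tbl-plane}
\end{center}
\end{table}

\begin{theorem}
  \label{thm-commuting}
  Suppose that $e\in A$ is an idempotent,
  and that $u\in A$ is a unit vector with $[e,u]=0$ and $(e,u)=0$.
  Then $u^2=-e$ and $eu=\ep u$ for some $\ep=\pm1$.
  That is, $\la e,u\ra$ is a plane of type $\ep$.
\end{theorem}
\begin{proof}
  By \eqref{eq-two}, $\nm{e-u^2}=2$.
  Lemma \ref{lem-rigid}, with $y=-u^2$, gives $u^2=-e$.

  Let $w=eu=ue$, a unit vector.
  Substituting $(e,u)$ and then $(u,e)$ for the pair of variables in \eqref{eq-lin}, we find
  \[
    2[e,w]+[u,e]=0,\qquad 2[u,w]+[e,-e]=0 .
  \]
  So $w$ commutes with both $e$ and $u$.
  Moreover $\nm{e\pm w}=\nm{e(e\pm u)}=\sqrt2$, so that $(e,w)=0$.
  Thus $w$ satisfies the same hypotheses as $u$, and the first step gives $w^2=-e$.
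  Finally
  \[
    (w-u)(w+u)=w^2-u^2=0,
  \]
  and since $A$ has no zero divisors, $w=\pm u$.
\end{proof}

\section{The planes}
\label{sec-planes}

In this section and the next two, we assume that $A$ is complete and that $\dim A\geq2$.
The unit sphere of $A$ is then connected.
As $\theta$ is continuous and odd, it has a zero on the sphere.
Each such zero supplies an idempotent and a plane.

\begin{lemma}
  \label{lem-zero}
  Let $u\in A$ be a unit vector with $\theta(u)=0$.
  Then $e=-u^2$ is an idempotent, and $P_u=\la e,u\ra$ is a plane.
  Its type $\ep$ is given by $u^3=-\ep u$.
\end{lemma}
\begin{proof}
  The elements $u,u^2$ commute and are orthonormal,
  so $\nm{u^2-u^2u^2}=2$ by \eqref{eq-two}.
  Both $u^2$ and $u^2u^2$ are unit vectors of the Euclidean space $P_{u^2}$.
  Therefore $u^2u^2=-u^2$, which means that $e^2=e$.
  Now Theorem \ref{thm-commuting} applies to $e$ and $u$, and $u^3=-eu=-\ep u$.
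\end{proof}

The condition $\theta=0$ is a single real equation,
and moving inside the planes provides one real parameter.
We show that this parameter is enough to reach an open set.
Only the continuity of $\theta$ is needed.

\begin{theorem}
  \label{thm-open}
  There exist $\ep=\pm1$ and a nonempty open set $\mathcal O\subseteq A$
  such that every element of $\mathcal O$ lies in a plane of type $\ep$.
\end{theorem}
\begin{proof}
  Fix a unit vector $u$ with $\theta(u)=0$, and let $e,\ep$ be as in Lemma \ref{lem-zero}.
  Since $u^3=-\ep u$, by continuity there is $0<r<1$ such that
  \begin{equation}
    \label{eq-type}
    y^3\neq\ep\nm y^2y\quad\text{ whenever }\nm{y-u}<r .
  \end{equation}

  Suppose that $\nm x\leq2$ and $\lvert s\rvert\leq\frac1{16}$.
  The map $y\mapsto x-sy^2$ takes the closed ball of radius $3$ about $0$ into itself.
  On that ball,
  \[
    \nm{y^2-z^2}=\nm{y(y-z)+(y-z)z}\leq6\nm{y-z},
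  \]
  so the map is a contraction with constant $\frac38$.
  As $A$ is complete, there is a unique $y=y(x,s)$ in the ball with
  \begin{equation}
    \label{eq-deform}
    x=y+sy^2 .
  \end{equation}
  It satisfies $\nm{y(x,s)-x}\leq9\lvert s\rvert$.
  It also depends continuously on $(x,s)$,
  because subtracting two instances of \eqref{eq-deform} gives
  \[
    \tfrac58\nm{y(x,s)-y(x',s')}\leq\nm{x-x'}+9\lvert s-s'\rvert .
  \]

  Take first $x=u$.
  The iterates of the contraction, starting from $0$, stay in the closed subalgebra $P_u$.
  So $y(u,s)\in P_u$, and \eqref{eq-deform} gives $y(u,s)=u+se+O(s^2)$.
  From Table \ref{tbl-plane},
  \[
    (\al e+\bt u)^2=(\al^2-\bt^2)e+2\ep\al\bt u,\qquad
    \theta(\al e+\bt u)=\al^3+(2\ep-1)\al\bt^2 .
  \]
  Hence
  \[
    \theta(y(u,s))=(2\ep-1)s+O(s^2),
  \]
  where $2\ep-1$ is $1$ or $-3$.
  We can therefore fix $0<\sigma<\frac r{18}$
  such that $\theta(y(u,\sigma))$ and $\theta(y(u,-\sigma))$ have opposite signs.
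  Note that $\sigma<\frac1{16}$.
  The set
  \[
    \mathcal O=\bigl\{x\in A\bigm|\nm{x-u}<\tfrac r2,\ \
      \theta(y(x,\sigma))\,\theta(y(x,-\sigma))<0\bigr\}
  \]
  is open and contains $u$.

  Let $x\in\mathcal O$.
  By the intermediate value theorem there is $s\in(-\sigma,\sigma)$
  for which $y=y(x,s)$ has $\theta(y)=0$.
  Also $\nm{y-u}<9\sigma+\frac r2<r$, and in particular $y\neq0$.
  Lemma \ref{lem-zero}, applied to $y/\nm y$, shows that $P_y$ is a plane
  of some type $\ep'$, with $y^3=-\ep'\nm y^2y$.
  By \eqref{eq-type} we have $\ep'=\ep$, and by \eqref{eq-deform} we have $x\in P_y$.
\end{proof}

We remark that Theorem \ref{thm-open} and Lemma \ref{lem-poly} give
$x\wedge x^2\wedge x^3=0$ and $x\wedge x^2\wedge x^2x^2=0$ in $\Lambda^3A$, for all $x\in A$.
So every $P_x$ is a subalgebra, and finite dimension follows from the main theorem of \cite{krr}.
The next two sections reach the same conclusion without that theorem.

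\gap
For both of them, fix an idempotent $e\in A$, which exists by Lemma \ref{lem-zero}, and write
\[
  Ly=ey,\qquad Ry=ye,\qquad S=L+R .
\]
The maps $L,R$ are linear isometries of $A$ into itself.

\begin{lemma}
  \label{lem-eigen}
  If $Sy=\lm y$ with $\lm\neq1$, then $Ly=Ry=\frac\lm2y$.
  In particular $S$ is injective.
\end{lemma}
\begin{proof}
  Putting $x=e$ in \eqref{eq-lin} gives $(\lm-1)[e,y]=0$, so $Ly=Ry=\frac\lm2y$.
  For $\lm=0$ this says $ey=0$, and so $y=0$.
\end{proof}

\section{The case of $\CC$}
\label{sec-C}

This case leads to the power-associative algebras of \cite{em80}.
The calculation below is Albert's Peirce decomposition \cite{albert-pa}.

\begin{theorem}
  \label{thm-C}
  If $\ep=1$ in Theorem \ref{thm-open}, then $e$ is an identity element of $A$, and $\dim A\leq8$.
\end{theorem}
\begin{proof}
  The identity
  \begin{equation}
    \label{eq-fourth}
    4\,x^2x^2=x\circ(x\circ x^2)
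  \end{equation}
  holds in $\CC$.
  So it holds on $\mathcal O$, and by Lemma \ref{lem-poly} on all of $A$.

  Put $x=e+ty$, so that $x^2=e+tSy+t^2y^2$.
  The coefficients of $t$ in \eqref{eq-fourth} give $4S^2y=S^3y+S^2y+2Sy$.
  As $S$ is injective, $(S-1)(S-2)=0$.
  Thus $A$ is the sum of the eigenspaces of $S$ for $1$ and $2$.

  Suppose that $Sy=y$. Then
  \[
    x^2=e+ty+t^2y^2,\qquad
    x\circ x^2=2e+2ty+t^2\bigl(S(y^2)+2y^2\bigr)+2t^3y^3 .
  \]
  The coefficients of $t^2$ in \eqref{eq-fourth} give
  \[
    4S(y^2)+4y^2=S^2(y^2)+2S(y^2)+4y^2 ,
  \]
  and therefore $S(y^2)=2y^2$, again because $S$ is injective.
  Using this, the coefficients of $t^3$ give
  \[
    8y^3=2S(y^3)+8y^3 .
  \]
  So $y^3=0$, and $y=0$.

  We conclude that $S=2$, and $L=R=\id$ by Lemma \ref{lem-eigen}.
  The bound on the dimension is Theorem \ref{thm-uw}.
\end{proof}

\section{The case of $\CC^*$}
\label{sec-Cstar}

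Suppose now that $\ep=-1$ in Theorem \ref{thm-open}.
We first recover an inner product on the whole algebra.

\begin{lemma}
  \label{lem-inner}
  The norm of $A$ comes from an inner product, and for all $x\in A$,
  \begin{equation}
    \label{eq-adjoint}
    x^2x^2=2(x,x^2)\,x-\nm x^2x^2 .
  \end{equation}
\end{lemma}
\begin{proof}
  Let $x\in\CC^*$ be the complex number $z$.
  In terms of the ordinary complex product,
  $x^2$ is $\bar z^2$, $x^3$ is $\lvert z\rvert^2z$, $x^2x^2$ is $z^4$,
  and $2(x,x^2)=z^3+\bar z^3$.
  Hence both $x^3=\nm x^2x$ and \eqref{eq-adjoint} hold in $\CC^*$, and so on $\mathcal O$.

  By Lemma \ref{lem-poly}, $x\wedge x^3=0$ for all $x\in A$.
  For $x\neq0$ we may thus write $x^3=\pm\nm x^2x$.
  The sign is a continuous function on the connected set $A\smallsetminus\{0\}$,
  so $x^3=\nm x^2x$ everywhere.

  Let $V$ be a $2$-dimensional subspace of $A$, with coordinate functions $\xi_1,\xi_2$.
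  Then $p_i(x)=\nm x^2\xi_i(x)=\xi_i(x^3)$ is a cubic form on $V$, for $i=1,2$.
  From $p_1\xi_2=p_2\xi_1$ we see that $\xi_1$ divides $p_1$.
  So $\nm x^2$ agrees with the quadratic form $p_1/\xi_1$ where $\xi_1\neq0$,
  and by continuity on all of $V$.
  The norm therefore satisfies the parallelogram law, and comes from an inner product.
  Both sides of \eqref{eq-adjoint} are now polynomial maps,
  and Lemma \ref{lem-poly} extends it from $\mathcal O$ to $A$.
\end{proof}

An isometry of an infinite-dimensional space need not be surjective,
so the next lemma is the remaining point.

\begin{lemma}
  \label{lem-inverse}
  We have $LR=RL=\id$.
\end{lemma}
\begin{proof}
  The isometries $L,R$ preserve the inner product and fix $e$,
  so they map $H=e^\perp$ into itself.
  Let $y\in H$ and $x=e+ty$.
  Then $\nm x^2=1+O(t^2)$ and $(x,x^2)=1+O(t^2)$,
  and the coefficients of $t$ in \eqref{eq-adjoint} give $S^2y=2y-Sy$.
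  Hence
  \[
    A=\la e\ra\oplus H_1\oplus H_{-2},\quad\text{ where }H_\lm=\{y\in H\mid Sy=\lm y\}.
  \]
  By Lemma \ref{lem-eigen}, $L=R=-\id$ on $H_{-2}$.
  It remains to consider $H_1$.

  If $y\in H_1$ and $z\in H_{-2}$, then
  \[
    2(y,z)=(Ly,Lz)+(Ry,Rz)=-(Sy,z)=-(y,z),
  \]
  so $(y,z)=0$.
  Thus $H_1$ is the orthogonal complement of $\la e\ra\oplus H_{-2}$.
  As $L$ and $R$ map that subspace onto itself, they map $H_1$ into $H_1$.

  On $H_1$ we have $R=\id-L$, so $L$ and $R$ commute there.
  For $y,z\in H_1$,
  \[
    (y,z)=(Ry,Rz)=2(y,z)-(Ly,z)-(y,Lz),
  \]
  that is, $(Ly,z)=(y,Rz)$.
  Replacing $z$ by $Lz$ gives $(y,z)=(y,RLz)$ for all $y,z\in H_1$.
  So $RL=LR=\id$ on $H_1$.
\end{proof}

\begin{theorem}
  \label{thm-Cstar}
  If $\ep=-1$ in Theorem \ref{thm-open}, then $\dim A\leq8$.
\end{theorem}
\begin{proof}
  Following Albert \cite{albert}, give the normed space $A$ the new product $x\cdot y=(Lx)(Ry)$.
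  It is absolute-valued, and by Lemma \ref{lem-inverse},
  \[
    x\cdot e=RLx=x,\qquad e\cdot y=LRy=y .
  \]
  So Theorem \ref{thm-uw} applies.
\end{proof}

\section{The classification}
\label{sec-final}

We now drop the standing assumptions on $A$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
  Let $A$ be an absolute-valued algebra satisfying \eqref{eq-third}.
  Its completion $\hat A$ is another such algebra.
  If $\dim\hat A\geq2$, then Theorem \ref{thm-open} applies to $\hat A$,
  and Theorem \ref{thm-C} or Theorem \ref{thm-Cstar} gives $\dim\hat A\leq8$.
  So in all cases $\dim A\leq8$.
  The list follows from Theorem \ref{thm-elmallah}.
\end{proof}

The theorem covers every identity of degree at most $3$ in one variable.

\begin{corollary}
  Suppose that an absolute-valued algebra satisfies $p(x)=0$,
  where $p$ is a nonzero nonassociative polynomial in one variable of degree at most $3$.
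  Then it is isomorphic to an algebra in Table \ref{tbl-list}.
\end{corollary}
\begin{proof}
  Each homogeneous component of $p$ is an identity.
  The identities $x=0$ and $x^2=0$ are impossible,
  so $p=\al\,x^2x+\bt\,xx^2$, and taking norms shows that $\lvert\al\rvert=\lvert\bt\rvert$.
  If $\al=\bt$, then $x\circ x^2=0$ is an identity.
  Its linearisation is $y\circ x^2+x\circ(x\circ y)=0$,
  and $y=x^2$ gives $x^2x^2=0$, which is impossible.
  Hence $\al=-\bt$, and Theorem \ref{thm-main} applies.
\end{proof}

For the stable version we use ultraproducts,
in the way that they are used for nearly absolute-valued algebras in \cite{krr-near}.

\begin{proof}[Proof of Theorem \ref{thm-stable}]
  Suppose that no such constant exists.
  Then for each $n\geq2$ there is an algebra $A_n$ of dimension at least $9$
  which satisfies the two hypotheses with $\eta=1/n$.
  Fix a nonprincipal ultrafilter $\mathcal U$ on the set of indices $n$.
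  Let $A$ be the space of bounded sequences $(x_n)$ with $x_n\in A_n$,
  modulo those with $\lim_{\mathcal U}\nm{x_n}=0$,
  and give it the norm $\lim_{\mathcal U}\nm{x_n}$.
  The products of the $A_n$ are uniformly bounded, so they induce a product on $A$.
  Passing to the limit in the hypotheses shows that $A$ is absolute-valued and satisfies \eqref{eq-third}.

  By Riesz's lemma, each $A_n$ contains unit vectors $v_{n,1},\dotsc,v_{n,9}$,
  each at distance at least $\frac12$ from the span of the preceding ones.
  The nine sequences $(v_{n,k})_n$ have the same property in $A$,
  so they are linearly independent.
  This contradicts Theorem \ref{thm-main}.
\end{proof}

This argument does not give a numerical value for $\eta$.

\begin{thebibliography}{99}

\bibitem{albert}
A. A. Albert,
Absolute valued real algebras,
{\em Ann. of Math.} 48 (1947), 495--501.

\bibitem{albert-pa}
A. A. Albert,
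Power-associative rings,
{\em Trans. Amer. Math. Soc.} 64 (1948), 552--593.

\bibitem{book}
M. Cabrera Garc\'ia and \'A. Rodr\'iguez Palacios,
{\em Non-Associative Normed Algebras}, Vol. 1,
Encyclopedia Math. Appl. 154, Cambridge University Press, 2014.

\bibitem{cuenca}
J. A. Cuenca Mira,
Third-power associative absolute valued algebras with a nonzero idempotent commuting with all idempotents,
{\em Publ. Mat.} 58 (2014), 469--484.

\bibitem{e83}
M. L. El-Mallah,
Sur les alg\`ebres absolument valu\'ees qui v\'erifient l'identit\'e $(x,x,x)=0$,
{\em J. Algebra} 80 (1983), 314--322.

\bibitem{e87}
M. L. El-Mallah,
On finite dimensional absolute valued algebras satisfying $(x,x,x)=0$,
{\em Arch. Math.} 49 (1987), 16--22.

\bibitem{em80}
M. L. El-Mallah and A. Micali,
Sur les alg\`ebres norm\'ees sans diviseurs topologiques de z\'ero,
{\em Bol. Soc. Mat. Mexicana} 25 (1980), 23--28.

\bibitem{em81}
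M. L. El-Mallah and A. Micali,
Sur les dimensions des alg\`ebres absolument valu\'ees,
{\em J. Algebra} 68 (1981), 237--246.

\bibitem{krr}
A. Kaidi, M. I. Ram\'irez and \'A. Rodr\'iguez Palacios,
Absolute-valued algebraic algebras are finite-dimensional,
{\em J. Algebra} 195 (1997), 295--307.

\bibitem{krr-near}
A. Kaidi, M. I. Ram\'irez and \'A. Rodr\'iguez Palacios,
Nearly absolute-valued algebras,
{\em Comm. Algebra} 30 (2002), 3267--3284.

\bibitem{okubo}
S. Okubo,
Pseudo-quaternion and pseudo-octonion algebras,
{\em Hadronic J.} 1 (1978), 1250--1278.

\bibitem{survey}
\'A. Rodr\'iguez Palacios,
Absolute-valued algebras, and absolute-valuable Banach spaces,
in {\em Advanced Courses of Mathematical Analysis I},
World Scientific, 2004, 99--155.

\bibitem{schoenberg}
I. J. Schoenberg,
A remark on M. M. Day's characterization of inner-product spaces and a conjecture of L. M. Blumenthal,
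{\em Proc. Amer. Math. Soc.} 3 (1952), 961--964.

\bibitem{uw}
K. Urbanik and F. B. Wright,
Absolute-valued algebras,
{\em Proc. Amer. Math. Soc.} 11 (1960), 861--866.

\end{thebibliography}

\end{document}
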